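\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{When is the optimal entangled state unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing the largest possible separable part from a quantum state leaves an
entangled remainder. This Lewenstein--Sanpera decomposition has been stated to
be unique in all dimensions, and a classification of entangled states into
disjoint families rests on that statement. We show that uniqueness is false in
general, and we determine exactly when it is true at full rank. For any number
of parties and any finite local dimensions, every full-rank state has a unique
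decomposition if and only if there are two parties and one of them is a qubit.
Without the rank assumption, uniqueness holds in $2\times3$ and fails in
$2\times6$, which leaves only $2\times4$ and $2\times5$ undecided. For two
parties of dimensions $4\le m\le n$ it fails on an open set of states, where the
optimal remainders form a convex set of dimension $\binom m2^2-m^2$. For $m=n$
this open set contains every entangled Werner state of full rank.
\end{abstract}

\maketitle

\noindent\textit{Introduction.---}
A natural way to isolate the entanglement of a mixed state is to subtract from
it as much separable weight as positivity allows. Lewenstein and Sanpera
introduced this procedure and proved that its outcome is unique for two qubits
\cite{LS98}. The subtracted part is the best separable approximation (BSA). It
has been analyzed for two qubits \cite{Wellens01,Thiang09,Qiang26}, for states
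with symmetries \cite{Akhtarshenas03,Quesada14}, and through semidefinite
programming \cite{Thiang10}.

Uniqueness beyond two qubits has been regarded as settled. Karnas and Lewenstein
state it for every bipartite system \cite[Lemma 7]{Karnas01}, and Akulin,
Kabatyanski and Mandilara state it for multipartite systems \cite{Akulin15}.
Wang calls the normalized remainder the \emph{optimal entangled state}. He
asserts that it is unique, and concludes that entangled states fall into
disjoint families, one for each optimal entangled state
\cite[Theorems 2 and 3]{Wang18}. We know of no earlier counterexample to these
statements.

In this work we show that all of them fail in general, and we find what replaces
them. Theorem 1 gives the complete answer for full-rank states. Theorem 2 treats
arbitrary rank and decides every system except two. Theorem 3 shows that
uniqueness cannot be restored by discarding a set of states of measure zero.

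\medskip
\noindent\textit{Witnesses as certificates of optimality.---}
Let $\mathcal H=\C^{d_1}\otimes\cdots\otimes\C^{d_k}$, with $k\ge2$ and
$2\le d_1\le\cdots\le d_k$. An operator is separable if it is a sum of terms
$\proj e$, where each $e$ is a product of $k$ vectors. We often leave states
unnormalized. A \emph{decomposition} of $\rho\ge0$ is an identity
\begin{equation}
\rho=\sigma+\delta,\qquad \sigma\text{ separable},\quad\delta\ge0 .
\end{equation}
It is \emph{optimal} if $\tr\sigma$ takes its largest possible value
$\Lambda(\rho)$. The optimal decompositions of $\rho$ form a nonempty compact
convex set. The range of an optimal remainder $\delta$ contains no product
vector $e$, since otherwise a small multiple of $\proj e$ could be moved from
$\delta$ to $\sigma$.

Call a Hermitian operator $W$ on a subspace $R\subseteq\mathcal H$ a
\emph{certificate on $R$} if $W\ge-I$ and $\bra eW\ket e\ge0$ for every product
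vector $e\in R$. Put $S_W=\ker(W+I)$. The first lemma is the known duality
between the BSA and entanglement witnesses \cite{Brandao05,Thiang09}. We include
its short proof.

\textbf{Lemma 1.} (i) Let $W$ be a certificate on $R$, and let $\rho$ be
supported on $R$. Every decomposition satisfies $\tr\delta\ge-\tr(W\rho)$, with
equality if and only if
\begin{equation}\label{slack}
\tr(W\sigma)=0\quad\text{and}\quad\operatorname{range}\delta\subseteq S_W .
\end{equation}
Hence, if one decomposition satisfies (\ref{slack}), then the optimal
decompositions are exactly those that satisfy it. We then say that $W$
\emph{certifies} $\rho$.

(ii) Every full-rank $\rho$ is certified by some certificate on $\mathcal H$.

\textit{Proof.---} (i) The operators $\sigma$ and $\delta$, and all product
vectors that make up $\sigma$, are supported on $R$. Moreover
\[
\tr\delta+\tr(W\rho)=\tr(W\sigma)+\tr[(W+I)\delta],
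\]
and both terms on the right are nonnegative.

(ii) The function $\Lambda$ is concave and positively homogeneous on the cone of
positive operators, and $\rho$ is an interior point of this cone. So $\Lambda$
has a supergradient $Z$ at $\rho$. By homogeneity, $\tr(Z\rho)=\Lambda(\rho)$
and $\tr(Z\tau)\ge\Lambda(\tau)$ for all $\tau\ge0$. Since $\Lambda\ge0$, we
have $Z\ge0$. Since $\Lambda(\proj e)=\langle e|e\rangle$ for product vectors,
$W=Z-I$ is a certificate. Finally, $-\tr(W\rho)=\tr\rho-\Lambda(\rho)$, so
optimal decompositions attain equality in (i). $\Box$

\medskip
\noindent\textit{The remainder of a full-rank state.---}
Our main result is the following.

\textbf{Theorem 1.} Every full-rank state on $\mathcal H$ has a unique optimal
decomposition if and only if $k=2$ and $d_1=2$.

The proof uses four lemmas. The first identifies a part of the remainder that is
unique in every system.

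\textbf{Lemma 2.} All optimal remainders of a full-rank state have the same
one-party marginals.

\textit{Proof.---} Fix a certificate $W$ on $\mathcal H$ that certifies $\rho$.
Take any optimal decomposition, and write $\sigma=\sum_j\proj{e_j}$ with product
vectors $e_j$. By (\ref{slack}), $\bra{e_j}W\ket{e_j}=0$ for each $j$.

Let $g$ act on a single party. For every $t\in\C$, the vector $(I+tg)e_j$ is a
product vector or zero. The expectation of $W$ in it is therefore nonnegative,
and it equals
\[
2\operatorname{Re}\big(t\bra{e_j}Wg\ket{e_j}\big)+O(|t|^2).
\]
Thus $\bra{e_j}Wg\ket{e_j}=0$, and $\tr(\sigma Wg)=0$. By (\ref{slack}) we also
have $\delta W=-\delta$. It follows that
\begin{equation}
\tr(\delta g)=-\tr(\rho Wg),
\end{equation}
and the right side does not depend on the decomposition. $\Box$

When one of two parties is a qubit, a single marginal already determines the
remainder.

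\textbf{Lemma 3.} Let $\Delta$ be a Hermitian operator on $\C^2\otimes\C^n$
whose range contains no product vector. If its partial trace $\tr_1\Delta$ over
the qubit vanishes, then $\Delta=0$.

\textit{Proof.---} Suppose that $S=\operatorname{range}\Delta$ is nonzero.
Define $U,V:S\to\C^n$ by $s=\ket0\otimes Us+\ket1\otimes Vs$. Both maps are
injective, because $S$ contains no product vector. The restriction $\Delta_S$ of
$\Delta$ to $S$ is invertible, and
\[
0=\tr_1\Delta=U\Delta_SU^\dagger+V\Delta_SV^\dagger .
\]
The maps $U^\dagger$ and $V^\dagger$ are onto $S$, so the two terms have ranges
$U(S)$ and $V(S)$. These ranges must coincide. Hence $V^{-1}U$ maps $S$ to
itself and has an eigenvector $s$, say $Us=\lambda Vs$. Then
$s=(\lambda\ket0+\ket1)\otimes Vs$ is a product vector, a contradiction. $\Box$

We turn to two qutrits. Let $\omega=e^{2\pi i/3}$, and take the four mutually
unbiased bases
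\[
\ket{f^1_j}=\ket j,\qquad
\ket{f^{c+2}_j}=\frac1{\sqrt3}\sum_{x=0}^2\omega^{cx^2+jx}\ket x ,
\]
with $c,j\in\{0,1,2\}$. Let $\Phi$ be the projector onto
$\ket\phi=\sum_x\ket{xx}/\sqrt3$. For $l=1,\dots,4$ put
\[
P_l=\sum_j\proj{f^l_j}\otimes\proj{\bar f^l_j},\qquad Q_l=P_l-\Phi ,
\]
where the bar denotes complex conjugation. Each $P_l$ is a separable projector
of rank three whose range contains $\phi$. For $l\ne l'$ we have
$\tr(P_lP_{l'})=1$, and so $\tr(Q_lQ_{l'})=0$. The $Q_l$ are thus mutually
orthogonal projectors of rank two, and $\Phi+\sum_lQ_l=I$.

\textbf{Lemma 4.} The full-rank two-qutrit state
\begin{equation}\label{qutrit}
\rho=\tfrac1{41}\big[5\Phi+8(Q_1+Q_2)+Q_3+Q_4\big]
\end{equation}
has $\Lambda(\rho)=39/41$. The mutually orthogonal operators $Q_1/41$ and
$Q_2/41$ are both optimal remainders.

\textit{Proof.---} Consider
\begin{align}
W&=2I+3(P_3+P_4-P_1-P_2)\nonumber\\
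&=2\Phi-(Q_1+Q_2)+5(Q_3+Q_4).
\end{align}
This witness belongs to Kossakowski's class \cite{Kossakowski03}, and witnesses
of this kind built from mutually unbiased bases are known
\cite{CSW18,CBBH25}. We check directly that it is a certificate.

For a unit vector $a$, let $y_l(a)\in\mathbb R^3$ have the components
$|\langle f^l_j|a\rangle|^2-\frac13$. In a unit product vector $a\otimes\bar b$,
\[
\langle P_l\rangle=\tfrac13+y_l(a)\cdot y_l(b).
\]
For $b=a$ we have $\langle\Phi\rangle=\frac13$. The identity
$\sum_lP_l=I+3\Phi$ then gives $\sum_l|y_l(a)|^2=\frac23$. By the
Cauchy--Schwarz inequality, for all $a$ and $b$,
\[
\langle W\rangle\ge2-3\sum_l|y_l(a)|\,|y_l(b)|\ge0 .
\]
So $W$ is a certificate, and $S_W$ is the range of $Q_1+Q_2$. Note that
$\tr(WP_1)=\tr(WP_2)=0$.

Next we construct a full-rank separable state on which $W$ vanishes. Take
$a=(2,-\omega,-\omega)/\sqrt6$. In the four bases, the outcome distributions of
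$a$ are $(p,p,p',p)$ and those of $\bar a$ are $(p,p,p,p')$, where
$p=(\frac23,\frac16,\frac16)$ and $p'=(0,\frac12,\frac12)$. In the vector
$a\otimes a$ we therefore have
\[
\langle P_1\rangle=\langle P_2\rangle=\tfrac12,\qquad
\langle P_3\rangle=\langle P_4\rangle=\tfrac16 .
\]
Hence $\langle W\rangle=0$, $\langle\Phi\rangle=\frac19$,
$\langle Q_1\rangle=\langle Q_2\rangle=\frac7{18}$ and
$\langle Q_3\rangle=\langle Q_4\rangle=\frac1{18}$.

Let $\mathsf X\ket x=\ket{x+1}$ and $\mathsf Z\ket x=\omega^x\ket x$. Average
the projector onto $a\otimes a$ over the nine unitaries $D\otimes\bar D$ with
$D=\mathsf X^r\mathsf Z^s$. The result $\tau$ is separable. It is diagonal in
the Bell basis $\{(D\otimes I)\phi\}$, where it has the same diagonal entries as
the original projector.

The four bases are the eigenbases of
$(D_1,\dots,D_4)=(\mathsf Z,\mathsf X,\mathsf{XZ}^2,\mathsf{XZ})$. So the range
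of $Q_l$ is spanned by the Bell vectors of $D_l$ and $D_l^\dagger$. The map
$\ket{x,y}\mapsto\ket{-x,-y}$ exchanges these two vectors up to phases and fixes
$a\otimes a$. They therefore have equal weights in $\tau$, and
\[
36\tau=4\Phi+7(Q_1+Q_2)+Q_3+Q_4 .
\]
Now
\begin{equation}
41\rho=(36\tau+P_1)+Q_2=(36\tau+P_2)+Q_1 .
\end{equation}
Both decompositions satisfy (\ref{slack}), so both are optimal. $\Box$

\textbf{Lemma 5.} There is a full-rank three-qubit state with two different
optimal decompositions.

\textit{Proof.---} Let $\Pi$ be the projector onto the symmetric subspace, and
let $W=4\Pi-I$. Three qubits have no totally antisymmetric vector, so $\Pi$ is
the average of the three swap operators. In a pure product state with Bloch
vectors $\mathbf n_1,\mathbf n_2,\mathbf n_3$, this gives
\[
\langle W\rangle=1+\tfrac23\sum_{i<j}\mathbf n_i\cdot\mathbf n_j
=\tfrac13|\mathbf n_1+\mathbf n_2+\mathbf n_3|^2\ge0
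\]
(compare Ref.~\cite{Eggeling01}). So $W$ is a certificate, with $S_W=\ker\Pi$.

Put $a_j=(\ket0+\omega^j\ket1)/\sqrt2$ for $j=0,1,2$. Their Bloch vectors add up
to zero. For each permutation $\pi$ of $\{0,1,2\}$, let
$e_\pi=a_{\pi(0)}\otimes a_{\pi(1)}\otimes a_{\pi(2)}$. Let $\sigma_+$ and
$\sigma_-$ be the sums of $\proj{e_\pi}$ over the even and the odd permutations,
respectively. Then $\tr(W\sigma_\pm)=0$.

The difference $\Delta=\sigma_+-\sigma_-$ has norm at most $3$. It is nonzero,
because the three operators $\proj{a_j}$ are linearly independent. The vector
$\Pi e_\pi$ does not depend on $\pi$, so
\[
\Delta\Pi=\Big(\sum_\pi\operatorname{sgn}(\pi)\ket{e_\pi}\Big)
\bra{e_{\rm id}}\Pi=0 ,
\]
since the sum is totally antisymmetric. Thus $\Delta$ is supported on $S_W$.

Let $\tau$ be the Haar average of $\proj{e_{\rm id}}$ over the unitaries
$u^{\otimes3}$. It is separable, and $\tr(W\tau)=0$, which means
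$\tr(\Pi\tau)=\frac14$. The spin-$\frac32$ representation occurs exactly once,
so Schur's lemma gives $\tau\Pi=\Pi/16$. The state $\rho$ defined by
\begin{align}
16\rho&=(\tau+\sigma_+)+3(I-\Pi)\nonumber\\
&=(\tau+\sigma_-)+\big[3(I-\Pi)+\Delta\big]
\end{align}
therefore has full rank. Both decompositions satisfy (\ref{slack}). $\Box$

We can now prove Theorem 1.

\textit{Proof.---} Let $\rho$ have full rank on $\C^2\otimes\C^n$, and let
$\delta_1,\delta_2$ be optimal remainders. Their mean is also an optimal
remainder, so its range contains no product vector. The range of
$\Delta=\delta_1-\delta_2$ lies in that range. Lemma 2 gives $\tr_1\Delta=0$,
and Lemma 3 gives $\Delta=0$.

Every other system is obtained from $3\times3$ or $2\times2\times2$ by adding
parties and enlarging local dimensions. To add a party, tensor $\rho$, $\sigma$,
$\delta$ and $W$ with the identity. To enlarge local dimensions, extend $W$ by
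zero, and add to $\rho$ and $\sigma$ the projector onto the complement of the
old space. This projector is diagonal in a product basis and hence separable.
In both cases $W$ remains a certificate, $\rho$ keeps full rank, and
(\ref{slack}) is preserved. Lemmas 4 and 5 thus give a counterexample in every
such system. $\Box$

\medskip
\noindent\textit{The remainder of a state of lower rank.---}
The proof of Lemma 2 moves product vectors in every local direction. Such moves
may leave the range of a singular state, and the rank assumption in Theorem 1
turns out to be necessary.

\textbf{Theorem 2.} Every state on $\C^2\otimes\C^3$, of any rank, has a unique
optimal decomposition. For $n\ge6$, there is a state of rank seven on
$\C^2\otimes\C^n$ with two optimal remainders that are orthogonal pure states.

We write $\Gamma$ for transposition of the first party, and begin with a lemma.

\textbf{Lemma 6.} Let $u,v$ span a two-dimensional subspace of
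$\C^2\otimes\C^3$ that contains no product vector. Then
$(\proj u-\proj v)^\Gamma$ is invertible.

\textit{Proof.---} For a linear functional $\alpha$ on the qubit, let
$\alpha(u)\in\C^3$ be its contraction with $u$. The maps
$\alpha\mapsto\alpha(u)$ and $\alpha\mapsto\alpha(v)$ are injective, and their
images are planes in $\C^3$. So $\alpha(u)=\beta(v)$ for some nonzero
$\alpha,\beta$. These functionals are independent: $\beta=c\alpha$ would give
$\alpha(u-cv)=0$, which makes $u-cv$ a product vector.

In the qubit basis dual to $(\beta,\alpha)$,
\[
u=\ket0\otimes b_0+\ket1\otimes b_1,\qquad
v=\ket0\otimes b_1+\ket1\otimes b_2 .
\]
The vectors $b_0,b_1,b_2$ are independent, because every two-dimensional
subspace of $\C^2\otimes\C^2$ contains a product vector. Invertible local maps
change the partial transpose by a congruence, so we may assume that
$u=\ket{00}+\ket{11}$ and $v=\ket{01}+\ket{12}$. In the ordered basis
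$\ket{00},\ket{12},\ket{01},\ket{10},\ket{11},\ket{02}$, the partial transpose
is then
\[
(1)\oplus(-1)\oplus\begin{pmatrix}-1&1\\1&0\end{pmatrix}
\oplus\begin{pmatrix}1&-1\\-1&0\end{pmatrix},
\]
which is invertible. $\Box$

We now prove Theorem 2.

\textit{Proof.---} Suppose that a state $\rho$ on $\C^2\otimes\C^3$ has two
optimal decompositions. Write them as
$\rho=(\sigma\pm\Delta)+(\delta\mp\Delta)$ with $\Delta\neq0$. Their mean
$\sigma+\delta$ is optimal, so the range of $\delta$ contains no product vector.
A subspace of $\C^m\otimes\C^n$ with this property has dimension at most
$(m-1)(n-1)$ \cite{Parthasarathy04}, which is two here. The operator $\Delta$ is
traceless and supported on this range. Hence $\Delta=\proj u-\proj v$ with $u,v$
as in Lemma 6.

Both $\sigma^\Gamma+\Delta^\Gamma$ and $\sigma^\Gamma-\Delta^\Gamma$ are
positive, so $\ker\sigma^\Gamma\subseteq\ker\Delta^\Gamma=\{0\}$. For small
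$\varepsilon>0$, the operator $\sigma+\varepsilon\delta\le\rho$ therefore has a
positive partial transpose. In $2\times3$ this implies that it is separable
\cite{Horodecki96}. Its trace exceeds $\tr\sigma$, which contradicts optimality.

For the second statement it suffices to take $n=6$. Put
$(\beta_0,\dots,\beta_5)=(1,1,2,2,1,1)$ and
\[
r_j=\beta_j\ket{0,j}+\beta_{j-1}\ket{1,j-1},\qquad j=0,\dots,6,
\]
omitting the terms that contain $\beta_{-1}$ or $\beta_6$. These vectors are
orthogonal, with squared norms $1,2,5,8,5,2,1$. Let $R$ be their span.

The coefficient matrix of $\sum_jx_jr_j$ has the rows $(\beta_jx_j)_{j=0}^5$ and
$(\beta_jx_{j+1})_{j=0}^5$. It has rank at most one exactly when the first row
vanishes, or $x_{j+1}=zx_j$ for some $z\in\C$ and all $j$. Up to scalars, the
product vectors in $R$ are thus $r_6$ and the vectors $e_z=\sum_jz^jr_j$.

Let $W$ be the operator on $R$ with eigenvectors $r_0,\dots,r_6$ and eigenvalues
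\[
\tfrac27,\ -1,\ \tfrac{11}{10},\ -\tfrac{53}{56},\ \tfrac{11}{10},\ -1,\
\tfrac27 .
\]
With $t=|z|^2$, we find
\begin{align}
14\bra{e_z}W\ket{e_z}&=4-28t+77t^2-106t^3\nonumber\\
&\quad+77t^4-28t^5+4t^6\nonumber\\
&=(2t-1)^2(t-1)^2(t-2)^2 .\label{sextic}
\end{align}
Also $\bra{r_6}W\ket{r_6}>0$. So $W$ is a certificate on $R$, with
$S_W=\spn\{r_1,r_5\}$.

Assign the numbers $c_t=-4,5,-1$ to the roots $t=\frac12,1,2$. The sums
$\sum_tc_tt^l$ equal $0,1,0$ for $l=0,1,2$. With $z=\sqrt t\,e^{i\theta}$,
define
\[
\sigma_\pm=\sum_t\int_0^{2\pi}\!\frac{d\theta}{2\pi}
\Big(32\pm\frac{2c_t}{t^2}\cos4\theta\Big)\proj{e_z}.
\]
The weights are nonnegative, so $\sigma_\pm$ is separable. By (\ref{sextic}),
$\tr(W\sigma_\pm)=0$. The cosine term contributes only to
$\ket{r_{l+4}}\bra{r_l}$ and its adjoint, with the coefficient
$\pm\sum_tc_tt^l$. Hence
\begin{gather*}
\sigma_\pm=\sigma_0\pm\big(\ket{r_5}\bra{r_1}+\ket{r_1}\bra{r_5}\big),\\
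\sigma_0=32\sum_{j=0}^6(2^{-j}+1+2^j)\proj{r_j}.
\end{gather*}
The operator $\rho=\sigma_0+\proj{r_1}+\proj{r_5}$ has rank seven, and
\begin{equation}
\rho=\sigma_\pm+\proj{r_1\mp r_5}.
\end{equation}
Both decompositions satisfy (\ref{slack}). The vectors $r_1-r_5$ and $r_1+r_5$
are orthogonal. $\Box$

\medskip
\noindent\textit{An open set of states with many remainders.---}
The examples above are highly symmetric, so one might expect a small
perturbation to select a single remainder. The next result shows that this need
not happen.

\textbf{Theorem 3.} Let $4\le m\le n$. There is a nonempty open set of states on
$\C^m\otimes\C^n$ such that, for each state in it, the convex set of optimal
remainders has dimension exactly
\begin{equation}
N=\binom m2^2-m^2 .
\end{equation}
For $m=n$, this open set contains all entangled Werner states of full rank.

For example, $N=20$ in $4\times4$. A random state drawn from any strictly
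positive density has a continuum of optimal decompositions with positive
probability.

Let $V:\C^m\to\C^n$ be the inclusion of the first $m$ coordinates. Put
$\ket q=\sum_{i=0}^{m-1}\ket{ii}$ and $F=\proj q^\Gamma$. The operator $F$ is
the swap on $\C^m\otimes\C^m$ and vanishes on the complement. Its expectation in
$a\otimes b$ is $|\langle Va|b\rangle|^2$. So $F$ is a certificate, and $S_F$ is
the antisymmetric subspace $\mathcal A$ of $\C^m\otimes\C^m$.

Let $\mathcal K$ be the cone of separable $\sigma$ with $\tr(F\sigma)=0$. Let
$\mathcal P$ be the cone of positive operators supported on $\mathcal A$. For a
Hermitian operator $Y$, define the $n\times m$ matrix $M(Y)$ by
\[
Y^\Gamma\ket q=\sum_{i=0}^{m-1}\ket i\otimes M(Y)\ket i .
\]
Spans of Hermitian operators are taken over the reals.

\textbf{Lemma 7.} The span of $\mathcal K+\mathcal P$ is
\[
\mathcal L=\{Y=Y^\dagger: M(Y)V^\dagger\text{ is Hermitian}\},
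\]
and $\spn\mathcal K\cap\spn\mathcal P$ has dimension $N$.

\textit{Proof.---} We first show that $\spn\mathcal K=\ker M$. The cone
$\mathcal K^\Gamma$ is generated by the operators $\proj x$, where $x$ is a
product vector orthogonal to $q$. These vectors are the values of the polynomial
map
\[
x(\xi)=u\otimes\big[(u\cdot w)v-(u\cdot v)w\big],
\]
where $\xi=(u,v,w)\in\C^m\times\C^n\times\C^n$ and $u\cdot v=\sum_{i<m}u_iv_i$.
They span $q^\perp$, since they include $\ket{ij}$ for $i\ne j$, and
$(\ket i+\ket j)\otimes(\ket i-\ket j)$ for $i<j<m$.

Suppose that a Hermitian $Y$ satisfies $\bra{x(\xi)}Y\ket{x(\xi)}=0$ for all
$\xi$. Then all coefficients of this polynomial in $\xi$ and $\bar\xi$ vanish.
So $\bra{x(\xi')}Y\ket{x(\xi)}=0$ for all $\xi$ and $\xi'$, and the compression
of $Y$ to $q^\perp$ is zero. Thus $\mathcal K^\Gamma$ spans all Hermitian
operators supported on $q^\perp$. This says that $\spn\mathcal K=\ker M$.

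If $Y$ is supported on $\mathcal A$, then
\[
\bra jM(Y)\ket i=\sum_l\bra{l,j}Y\ket{i,l}=-\sum_l\bra{l,j}Y\ket{l,i},
\]
so that $M(Y)V^\dagger=-\tr_1Y$. For orthonormal $a,b\in\C^m$, the state
$(a\otimes b-b\otimes a)/\sqrt2$ has the marginal $(\proj a+\proj b)/2$. Since
$m\ge3$, these marginals span all Hermitian $m\times m$ matrices.

On the other hand, $M(Y)V^\dagger$ is Hermitian exactly when $M(Y)$ is a
Hermitian $m\times m$ matrix padded with zeros. Hence
$M(\spn\mathcal P)=M(\mathcal L)$, and this space has dimension $m^2$. The first
claim follows because $\spn\mathcal K=\ker M$. The second follows from the
rank--nullity theorem, as $\spn\mathcal P$ has dimension $\binom m2^2$. $\Box$

We are ready to prove Theorem 3.

\textit{Proof.---} Let $\ri$ denote the relative interior. The relative interior
of a sum of convex sets is the sum of their relative interiors
\cite[Corollary 6.6.2]{Rockafellar70}. By Lemma 7, the cone
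$\mathcal C=\ri\mathcal K+\ri\mathcal P$ is therefore open in $\mathcal L$.

Let $\rho=\sigma+\delta$ with $\sigma\in\ri\mathcal K$ and
$\delta\in\ri\mathcal P$. Then $F$ certifies $\rho$. By Lemma 1, the optimal
remainders are the operators $\delta+\Delta\in\mathcal P$ with
$\sigma-\Delta\in\mathcal K$. Every such $\Delta$ lies in
$\spn\mathcal K\cap\spn\mathcal P$, and every sufficiently small $\Delta$ in
this space is allowed. So the optimal remainders form a set of dimension $N$.

For a unitary $U$ on $\C^n$, write $Y_U=(I\otimes U)Y(I\otimes U)^\dagger$. The
same dimension is found at every point of
$\mathcal O=\{\rho_U:\rho\in\mathcal C,\ U\text{ unitary}\}$. We claim that
$\mathcal O$ is open in the space of all Hermitian operators. It suffices to
show that any sequence of Hermitian operators
$\rho_j\to\rho=\sigma+\delta\in\mathcal C$ has a term in $\mathcal O$.

Choose $U_j$ to minimize $\tr(F_U\rho_j)$, and put
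$\rho_j'=(\rho_j)_{U_j^\dagger}$. For every Hermitian $H$ on $\C^n$, the
function
\[
t\mapsto\bra q(I\otimes e^{-itH})(\rho_j')^\Gamma(I\otimes e^{itH})\ket q
\]
is minimal at $t=0$. Its derivative there is
$2\operatorname{Im}\tr[HM(\rho_j')V^\dagger]$. This vanishes for all $H$, so
$\rho_j'\in\mathcal L$.

Pass to a subsequence along which $U_j\to U$. Then
$\tr(F_U\rho)\le\tr(F\rho)=-\tr\delta$. Since $F_U$ is also a certificate, Lemma
1 forces equality, and hence
$\operatorname{range}\delta\subseteq(I\otimes U)\mathcal A$. The range of
$\delta$ is all of $\mathcal A$, so $I\otimes U$ preserves $\mathcal A$. Taking
marginals shows that $U$ preserves $\C^m$. Thus $I\otimes U$ preserves every
eigenspace of $F$, and conjugation by it preserves $\mathcal K$, $\mathcal P$
and $\mathcal C$.

Consequently $\rho_j'\to\rho_{U^\dagger}\in\mathcal C$. As $\mathcal C$ is open
in $\mathcal L$, we get $\rho_j'\in\mathcal C$ for large $j$, and then
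$\rho_j\in\mathcal O$. This proves the claim. The trace-one elements of
$\mathcal O$ form the required open set.

Finally, let $m=n$, and let $\sigma_*$ be the Haar average of $\proj{01}$ over
the unitaries $u\otimes u$. These unitaries act transitively on the normalized
generators of $\mathcal K$. A linear functional that is nonnegative on
$\mathcal K$ and zero at $\sigma_*$ therefore vanishes on $\mathcal K$, which
shows that $\sigma_*\in\ri\mathcal K$. A Werner state is entangled exactly when
$\tr(F\rho)<0$ \cite{Werner89}. If it also has full rank, it equals
$s\sigma_*+t\Pi_{\mathcal A}$ with $s,t>0$, where $\Pi_{\mathcal A}$ is the
projector onto $\mathcal A$. So it lies in $\mathcal C$. $\Box$

\medskip
\noindent\textit{Consequences for the structure of entangled states.---}
Let the \emph{family} of an optimal entangled state $\eta$ consist of the states
that have a positive multiple of $\eta$ as an optimal remainder. Every entangled
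state belongs to at least one family. Our results give the range of validity of
the classification proposed in Ref.~\cite{Wang18}.

\textbf{Corollary 1.} The families partition the full-rank entangled states if
and only if the system is $2\times n$. In that case the optimal entangled state
depends continuously on the full-rank entangled state. The families partition
all entangled states in $2\times2$ and $2\times3$, and in no other system except
possibly $2\times4$ and $2\times5$.

\textit{Proof.---} All optimal remainders of a state have the same trace, so
different remainders define different families. The statements about partitions
now follow from Theorems 1 and 2. The concave function $\Lambda$ is continuous
at a full-rank $\rho$. So if $\rho_j\to\rho$, every limit point of the optimal
decompositions of the $\rho_j$ is an optimal decomposition of $\rho$. By
compactness and uniqueness, they converge. $\Box$

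\textbf{Remark 1.} If a family is taken to contain all entangled mixtures of
$\eta$ with separable states, the families only become larger, and the overlaps
found here remain.

\textbf{Remark 2.} The uniqueness proof in Ref.~\cite{Wang18} relies on its
Lemma 3, according to which a witness is negative on only one optimal entangled
state. This fails already for two qubits. Every entangled pure state is optimal,
and a witness that is negative on one pure state is negative on all nearby ones.

\textbf{Remark 3.} The argument of Ref.~\cite{Karnas01} is based on the
hypersurface $\det(\rho-\sigma)=0$. For the state (\ref{qutrit}), this
hypersurface contains the entire line of remainders $[tQ_1+(1-t)Q_2]/41$. These
are positive only for $0\le t\le1$, and all of the positive ones are optimal.

\medskip
\noindent\textit{Conclusions and discussions.---}
A full-rank state determines the weight and the one-party marginals of its
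entangled remainder, but in general not the remainder itself. The remainder is
determined for all full-rank states precisely in qubit--qudit systems. Results
that use only the weight $\Lambda$ are unaffected. A quantity defined through
the remainder, however, needs either a rule for choosing one or a proof that the
choice does not matter. Even a Werner state, for which an optimal decomposition
is known \cite{Akhtarshenas03}, can have optimal decompositions that break its
symmetry.

Two questions remain open. We have not decided whether singular states in
$2\times4$ and $2\times5$ always have a unique remainder. We have also not
decided whether uniqueness fails on an open set of states in $3\times n$, or in
systems of three or more parties.

\begin{thebibliography}{99}

\bibitem{LS98} M. Lewenstein and A. Sanpera, {\it Phys. Rev. Lett.} {\bf 80}
2261 (1998).

\bibitem{Wellens01} T. Wellens and M. Ku\'s, {\it Phys. Rev. A} {\bf 64} 052302
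(2001).

\bibitem{Thiang09} G. C. Thiang, P. Raynal, and B.-G. Englert, {\it Phys. Rev.
A} {\bf 80} 052313 (2009).

\bibitem{Qiang26} H. Qiang, arXiv:2608.20050 (2026).

\bibitem{Akhtarshenas03} S. J. Akhtarshenas and M. A. Jafarizadeh,
arXiv:quant-ph/0304019 (2003).

\bibitem{Quesada14} R. Quesada and A. Sanpera, {\it Phys. Rev. A} {\bf 89}
052319 (2014).

\bibitem{Thiang10} G. C. Thiang, {\it Phys. Rev. A} {\bf 82} 012332 (2010).

\bibitem{Karnas01} S. Karnas and M. Lewenstein, {\it J. Phys. A} {\bf 34} 6919
(2001). The lemma number refers to arXiv:quant-ph/0011066.

\bibitem{Akulin15} V. M. Akulin, G. A. Kabatyanski, and A. Mandilara,
{\it Phys. Rev. A} {\bf 92} 042322 (2015).

\bibitem{Wang18} B.-H. Wang, Entangled states in the role of witnesses,
arXiv:1804.10594 (2018).

\bibitem{Brandao05} F. G. S. L. Brand\~ao, {\it Phys. Rev. A} {\bf 72} 022310
(2005).

\bibitem{Kossakowski03} A. Kossakowski, {\it Open Syst. Inf. Dyn.} {\bf 10} 213
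(2003).

\bibitem{CSW18} D. Chru\'sci\'nski, G. Sarbicki, and F. Wudarski, {\it Phys.
Rev. A} {\bf 97} 032318 (2018).

\bibitem{CBBH25} D. Chru\'sci\'nski, A. Bera, J. Bae, and B. C. Hiesmayr,
arXiv:2503.04158 (2025).

\bibitem{Eggeling01} T. Eggeling and R. F. Werner, {\it Phys. Rev. A} {\bf 63}
042111 (2001).

\bibitem{Parthasarathy04} K. R. Parthasarathy, {\it Proc. Indian Acad. Sci.
(Math. Sci.)} {\bf 114} 365 (2004).

\bibitem{Horodecki96} M. Horodecki, P. Horodecki, and R. Horodecki, {\it Phys.
Lett. A} {\bf 223} 1 (1996).

\bibitem{Rockafellar70} R. T. Rockafellar, {\it Convex Analysis} (Princeton
University Press, Princeton, 1970).

\bibitem{Werner89} R. F. Werner, {\it Phys. Rev. A} {\bf 40} 4277 (1989).

\end{thebibliography}
\end{document}
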